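\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Invariant trilinear forms and tensor products of unitary representations of $GL(n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decompose the tensor product of any two irreducible unitary representations of $GL(n,\C)$, complementary series included. For $n=2$ this is a theorem of Naimark. The spectrum is read off from the sizes and the characters of the inducing blocks, and the multiplicity is $1$ or $\infty$ according to a numerical criterion. The decomposition is carried by generic invariant trilinear forms, except for two Stein complementary series with large parameters, where a family of singular forms contributes as well. That case is reduced to $GL(2,\C)$ by an inversion formula involving a covariant differential operator.
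\medskip

Nous d\'ecomposons le produit tensoriel de deux repr\'esentations unitaires irr\'eductibles quelconques de $GL(n,\C)$, s\'eries compl\'ementaires comprises. Pour $n=2$, il s'agit d'un th\'eor\`eme de Naimark. Le spectre se lit sur les tailles et les caract\`eres des blocs induisants, et la multiplicit\'e vaut $1$ ou $\infty$ selon un crit\`ere num\'erique. La d\'ecomposition est port\'ee par des formes trilin\'eaires invariantes g\'en\'eriques, sauf pour deux s\'eries de Stein de grands param\`etres, o\`u intervient aussi une famille de formes singuli\`eres. Ce cas se ram\`ene \`a $GL(2,\C)$ par une formule d'inversion qui fait intervenir un op\'erateur diff\'erentiel covariant.
\end{abstract}

\noindent{\footnotesize 2020 Mathematics Subject Classification : 22E46, 22E45, 43A85}

\section*{Introduction}

Invariant trilinear forms are the kernels of the operators that decompose a tensor product. For the conformal group of the sphere, the generic forms were constructed by Clerc and \O rsted \cite{co}, and singular forms were obtained as their residues by Clerc \cite{c} and by Beckmann and Clerc \cite{bc}. For the two-dimensional sphere the group is $PGL(2,\C)$, and the spectral problem behind these forms had been solved by Naimark \cite{n}. The generic forms carry the continuous spectrum. The first singular form of \cite{c}, which comes from restriction to the diagonal, accounts for the only possible discrete component (see also \cite{z}). In this paper we solve the spectral problem for $GL(n,\C)$, hence for $SL(n,\C)$, for every $n$ and every pair of irreducible unitary representations.

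By Vogan's classification, two such representations $\pi_1,\pi_2$ are induced from characters $\chi_i\circ\det$ and $\psi_j\circ\det$ of blocks of sizes $n_1,\dots,n_p$ and $m_1,\dots,m_q$. Assume $p,q\geq2$. Whenever $n_i+m_j>n$, the constituents of $\pi_1\otimes\pi_2$ all have a block of size $n_i+m_j-n$ with character $\chi_i\psi_j$. Their remaining part is a representation of a smaller group $GL(r,\C)$. If $p+q\geq5$, this part runs over all tempered representations with the right central character. The multiplicity is then $1$ for an explicit list of block sizes and infinite otherwise. If $p=q=2$, it runs with multiplicity one over a tempered family of rank $r/2$. One more family appears for two Stein complementary series whose parameters have sum larger than $\frac12$. The precise statement is Theorem \ref{main}.

Tensor products of two unitary principal series of a complex group were decomposed by Williams \cite{w}. For degenerate series, the general results known to us are coarser. Venkatesh \cite{ve} determined the $SL(2)$-type of the constituents for $p$-adic $GL(n)$, and the numbers $n_i+m_j-n$ come from his work. Benoist, Inoue and Kobayashi \cite{bik} found when a tensor product of unitarily induced representations is tempered, and pointed out that the decomposition was not understood even for trivial inducing characters. For two opposite parabolic subgroups of maximal type and trivial characters, the question is a case of the Plancherel theorem for reductive symmetric spaces. Neretin \cite{ne} proposed the study of tensor products of Stein type representations, for the groups $U(n,n)$.

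Section 1 recalls the unitary dual and Naimark's theorem. In section 2 we restrict Stein's representations to a maximal parabolic subgroup, and use the result to reduce the problem to the case $n_i+m_j\leq n$. In section 3 we treat the reduced pairs with $p+q\geq5$, by means of trilinear forms given by convergent orbital integrals. For $p=q=2$ that method breaks down, and section 4 replaces it by an inversion formula in the spirit of Gelfand and Graev. The differential operator in this formula is a Vandermonde determinant of Casimir operators of $GL(2,\C)$. The results are assembled in section 5. Real and $p$-adic groups are not considered.

\section{The unitary dual and its geometric realization}

Let $G=G_n=GL(n,\C)$, with center $Z$, Borel subgroup $B$ and maximal compact subgroup $K=U(n)$. Dimensions of varieties are complex dimensions. Set $\nu(z)=z\overline z$ for $z\in\C$, and $\nu(g)=\nu(\det g)$ for a square matrix $g$. The \emph{exponent} $e(\chi)$ of a character $\chi$ of $\C^\times$ is defined by $|\chi|=\nu^{e(\chi)}$. We write $\chi[k]$ for the character $\chi\circ\det$ of $G_k$. If $g$ preserves a subquotient $Y$ of $\C^n$, then $g_Y$ is the induced map on $Y$.

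Induction is always normalized, and $\times$ denotes parabolic induction. The smooth representation
\begin{equation}\label{dps}
\pi=\chi_1[n_1]\times\dots\times\chi_p[n_p]
\end{equation}
acts by left translations on the functions satisfying $f(gh)=(\chi\delta_P^{1/2})(h)^{-1}f(g)$ for $h\in P$. These are the sections of a line bundle over the flag manifold $G/P$. Let $\pi^\vee$ be defined in the same way by the characters $\chi_i^{-1}$. Integration over $G/P$ gives an invariant pairing $\langle\ ,\ \rangle$ between $\pi$ and $\pi^\vee$. A unitarizable representation and its completion are denoted by the same letter.

\begin{proposition}[Stein \cite{st}]
Let $\chi$ be unitary and $0<s<\frac12$. The representation
\[\sigma(\chi,s,k)=(\chi\nu^s)[k]\times(\chi\nu^{-s})[k]\]
of $G_{2k}$ is irreducible and unitarizable. Write $\C^{2k}=W_1\oplus W_2$, where $W_1$ is the base point of the Grassmannian. Parametrize the big cell by $x\in\Hom(W_1,W_2)$, and put $u(x)=1+x$ and $f(x)=f(u(x))$. The sections with compact support in the cell are dense in the Hilbert space, and their norm is given by
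\begin{equation}\label{stein}
\Vert f\Vert^2=\int|\widehat f(\xi)|^2\,\nu(\xi)^{-2s}\,d\xi,\qquad \widehat f(\xi)=\int f(x)e^{i\Re\tr x\xi}\,dx .
\end{equation}
\end{proposition}

\begin{proposition}[Vogan \cite{vo}, see also \cite{t}]\label{vogan}
Any product of unitary characters $\chi[k]$ and of representations $\sigma(\chi,s,k)$ is irreducible and unitary. Every irreducible unitary representation of $G_n$ is such a product, and the factors are unique up to order.
\end{proposition}

Thus every irreducible unitary representation has the form \eqref{dps}, where each block either is unitary or belongs to a \emph{Stein pair} $(\chi\nu^{s})[k],(\chi\nu^{-s})[k]$. The blocks may be written in any order, since the order does not affect the distribution character.

The tempered irreducible representations are the $\mu_1\times\dots\times\mu_n$ with all $\mu_i$ unitary. Plancherel measure is equivalent to Haar measure on these parameters. For a unitary character $\omega$ of $\C^\times$, define
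\begin{align*}
\mathcal T_r(\omega)&=\int^\oplus_{\mu_1\cdots\mu_r=\omega}\mu_1\times\dots\times\mu_r\ d\mu,\\
\mathcal S_m(\omega)&=\int^\oplus(\mu_1\times\omega\mu_1^{-1})\times\dots\times(\mu_m\times\omega\mu_m^{-1})\ d\mu .
\end{align*}
Here the $\mu_i$ are unitary and $d\mu$ is Haar measure. The first integral is taken modulo permutations, and the second modulo permutations and the maps $\mu_i\mapsto\omega\mu_i^{-1}$. So both representations are multiplicity free. We let $\mathcal S_0(\omega)$ be the empty product.

\begin{proposition}[Naimark \cite{n}]\label{naimark}
Let $\chi_1\times\chi_2$ and $\psi_1\times\psi_2$ be irreducible unitary representations of $G_2$, with $s=e(\chi_1)\geq0$ and $t=e(\psi_1)\geq0$. Put $\omega=\chi_1\chi_2\psi_1\psi_2$. Their tensor product is $\mathcal S_1(\omega)$ if $s+t\leq\frac12$. If $s+t>\frac12$, it is $\mathcal S_1(\omega)\oplus\sigma_*$, where
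\begin{equation}\label{sigmastar}
\sigma_*=\sigma\big(\chi_1\psi_1\nu^{-s-t},\,s+t-\tfrac12,\,1\big).
\end{equation}
\end{proposition}

We use freely the general properties of unitary induction \cite{m}. In particular, if the orbit of the base point in $G/P\times G/P'$ has full measure, then $\Ind_P^G\alpha\otimes\Ind_{P'}^G\beta\simeq\Ind_{P\cap P'}^G(\alpha\otimes\beta)$.

\section{Restriction of Stein's representations and reduction of a tensor product}

For $a=1$, the next statement is essentially due to Sahi \cite{sa}.

\begin{proposition}\label{restr}
Let $1\leq a<b$ and $c=b-a$. Let $Y\subset U\subset W$ have dimensions $2c$, $2b-a$ and $2b$. Let $P=\Stab(U)$ and $P_1=\Stab(Y,U)$ in $GL(W)$. Then
\[\sigma(\chi,s,b)|_P\simeq\Ind_{P_1}^P\big(\sigma(\chi,s,c)(g_Y)\otimes\sigma(\chi,s,a)(g_{W/Y})\big).\]
\end{proposition}

\begin{proof}
After a twist we may assume $\chi=1$. Write $\sigma_k=\sigma(1,s,k)$, let $\sigma_0$ be trivial, and allow $c=0$. Choose a decomposition $W=Y_1\oplus Y_2\oplus A'\oplus A$ into spaces of dimensions $c,c,a,a$, with $Y=Y_1\oplus Y_2$ and $U=Y\oplus A'$. Identify $A'$ with $A$, and let $\eta_0:U\to A$ be the resulting surjection with kernel $Y$.

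The group $P$ is transitive on the surjections $\eta:U\to A\simeq W/U$. The stabilizer $S$ of $\eta_0$ consists of the $g\in P_1$ with $g_{W/Y}=\left(\begin{smallmatrix}h&hy\\0&h\end{smallmatrix}\right)$. It has the unitary character $\theta(g)=e^{i\Re\tr y}$. Moreover $S$ is the full stabilizer of the restriction of $\theta$ to the abelian normal subgroup $\Hom(A,U)$ of $P$. By Mackey's theorem, $\Ind_S^P(\sigma_c(g_Y)\otimes\theta)$ is irreducible. We claim that
\begin{equation}\label{claim}
\sigma_b|_P\simeq\Ind_S^P(\sigma_c(g_Y)\otimes\theta).
\end{equation}
The proposition follows by inducing first from $S$ to $P_1$, and using the case $c=0$ of \eqref{claim} on $W/Y$.

Realize $\sigma_b$ with $W_1=Y_1\oplus A$ and $W_2=Y_2\oplus A'$. The set $\mathcal O$ of $b$-planes $E$ with $E+U=W$ is an open $P$-orbit containing the big cell. Let $\mathcal D$ be the space of smooth sections with compact support in $\mathcal O$. It is dense and $P$-invariant. For $f\in\mathcal D$ and $g\in P$, put
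\[\Phi f(g)=\int_{\Hom(A,W_2)}f(g\,u(y))\,\theta(u(y))\,dy .\]
The integrand has compact support, because the set of points $u(y)W_1$ is closed in $\mathcal O$. Let $\gamma\in S$ preserve $Y_1$, and act by $g_1,g_2,h$ on $Y_1$, $Y/Y_1$, $W/U$. Conjugation by $\gamma$ on $\Hom(A,U)/\Hom(A,Y_1)$ has Jacobian $\nu(g_2)^a\nu(h)^{-c}$. Hence
\[\Phi f(g\gamma)=\theta(\gamma)^{-1}\Big[\frac{\nu(g_1)}{\nu(g_2)}\Big]^{-s-\frac c2}\Big[\nu(g_1)^{\frac a2}\nu(g_2)^{\frac a2}\nu(h)^{-c}\Big]^{-1}\Phi f(g).\]
The first bracket defines $\sigma_c$ and the second defines the half-densities on $P/S$. So $\Phi f$ is a section of the bundle that defines the right side of \eqref{claim}, and $\Phi$ commutes with $P$.

Suppose first that $f$ has compact support in the cell. Write $x=(x_1,x_2,y)$, with $x_1\in\Hom(Y_1,Y_2)$, $x_2\in\Hom(Y_1,A')$ and $y\in\Hom(A,W_2)$. Write the dual variable as $\xi=(\xi',\zeta)\in\Hom(W_2,Y_1)\times\Hom(W_2,A)$. We disintegrate both norms over the space of surjections $\zeta:W_2\to A$. For $\Vert f\Vert^2$ we use $\xi\mapsto\zeta$, and for $\Vert\Phi f\Vert^2$ we use $\eta\mapsto\eta|_{W_2}$.

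Over $\zeta_0=\eta_0|_{W_2}$, the fibre in $P/S$ consists of the points $u(x_2)\eta_0$. At such a point, $\Phi f$ is the compactly supported element $x_1\mapsto\int f(x_1,x_2,y)\theta(u(y))dy$ of $\sigma_c$. Apply \eqref{stein} in $x_1$ and Parseval's formula in $x_2$. The fibre integral is then a constant times
\[\int|\widehat f(\xi',\zeta_0)|^2\,\nu(\xi'|_{Y_2})^{-2s}\,d\xi' .\]
Since $\nu(\xi',\zeta_0)=\nu(\xi'|_{Y_2})$, this is also the fibre integral of \eqref{stein}. Both disintegrations are equivariant under $GL(W_2)$, which is transitive on the surjections $\zeta$. Thus they agree over every $\zeta$, and after normalizing $\Phi$ we get $\Vert\Phi f\Vert=\Vert f\Vert$.

By equivariance and polarization, $\Phi$ preserves inner products of sections supported in one $P$-translate of the cell. Any two points of $\mathcal O$ lie in a common translate, since $P$ is an irreducible variety. A fine enough partition of unity then shows that $\Phi$ is isometric on $\mathcal D$. Its extension is onto by irreducibility.
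\end{proof}

\begin{proposition}\label{step}
Let $\beta_k$ stand either for $\psi[k]$ or for $\sigma(\psi,t,k)$, with $\psi$ unitary. Let $1\leq a<b$, and let $\beta_{b-a}$ be a representation of $G_d$. Consider unitary representations $\chi[n-a]\times\alpha_1$ and $\beta_b\times\alpha_2$ of $G_n$, with $\chi,\alpha_1,\alpha_2$ unitary. Their tensor product is
\[\big(\chi[d]\otimes\beta_{b-a}\big)\times\Big((\chi[n-a-d]\times\alpha_1)\otimes(\beta_a\times\alpha_2)\Big).\]
\end{proposition}

\begin{proof}
The two representations are induced from the stabilizers of subspaces $U$ and $W$ of $V=\C^n$, where $U$ has codimension $a$. The pairs with $U+W=V$ form an open orbit, so the tensor product is induced from $\Stab(U,W)$. This group maps onto the stabilizer of $U\cap W$ in $GL(W)$.

Choose $Y\subset U\cap W$ of dimension $d$. If $\beta_b$ is a Stein representation, apply Proposition \ref{restr}. If it is a character, then $Y=U\cap W$ and the same formula holds trivially. In both cases the tensor product is induced from the representation
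\[\chi(\det g_U)\,\alpha_1(g_{V/U})\otimes\beta_{b-a}(g_Y)\otimes\beta_a(g_{W/Y})\otimes\alpha_2(g_{V/W})\]
of $\Stab(Y,U,W)$. This group is the inverse image in $\Stab(Y)$ of $GL(Y)\times\Stab(U/Y,W/Y)$, and the pair $(U/Y,W/Y)$ is generic in $V/Y$. Inducing in stages through $\Stab(Y)$ gives the result.
\end{proof}

From now on we fix two irreducible unitary representations
\begin{equation}\label{pair}
\pi_1=\chi_1[n_1]\times\dots\times\chi_p[n_p],\qquad\pi_2=\psi_1[m_1]\times\dots\times\psi_q[m_q]
\end{equation}
of $G_n$. We assume $p,q\geq2$, which means that neither is a character. The pair is called \emph{reduced} if $n_i+m_j\leq n$ for all $i,j$. Set
\begin{equation}\label{cij}
\begin{gathered}
c_{ij}=\max(n_i+m_j-n,0),\qquad r=n-\sum_{i,j}c_{ij},\\
n_i'=n_i-\sum_jc_{ij},\qquad m_j'=m_j-\sum_ic_{ij}.
\end{gathered}
\end{equation}
Let $\pi_0$ be the product of the $(\chi_i\psi_j)[c_{ij}]$ with $c_{ij}>0$. Define $\pi_1',\pi_2'$ by \eqref{pair}, with the sizes $n_i',m_j'$ in place of $n_i,m_j$.

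\begin{proposition}\label{reduction}
The integers $n_i',m_j'$ are positive, and $\pi_0,\pi_1',\pi_2'$ are irreducible and unitary. The pair $(\pi_1',\pi_2')$ of representations of $G_r$ is reduced, and
\[\pi_1\otimes\pi_2\simeq\pi_0\times(\pi_1'\otimes\pi_2').\]
\end{proposition}

\begin{proof}
Suppose $c=c_{ij}>0$. By symmetry we may assume $n_i>n/2$, so that $\chi_i$ is unitary. Apply Proposition \ref{step} with $a=n-n_i$ and $b=m_j$. If $\psi_j$ is unitary, this splits off $(\chi_i\psi_j)[c]$ and subtracts $c$ from $n_i$, $m_j$ and $n$. If $\psi_j$ belongs to a Stein pair, the same is done for both of its members, and a Stein pair is split off. In either case the block sizes stay positive, and the remaining Stein pairs keep equal sizes.

Consider the effect of one subtraction on the numbers $e_{kl}=n_k+m_l-n$. The number $e_{ij}$ becomes $0$, and the others in its row and column do not change. For $k\neq i$ and $l\neq j$, the number $e_{kl}$ becomes $e_{kl}+e_{ij}\leq2n-2n=0$. So the only change in the matrix $(c_{kl})$ is that $c_{ij}$ is replaced by $0$. The proposition follows by induction.
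\end{proof}

\section{Reduced pairs and generic trilinear forms}

\begin{theorem}\label{generic}
Let $(\pi_1,\pi_2)$ be reduced, with $p+q\geq5$. Let $\omega$ be the central character of $\pi_1\otimes\pi_2$, and put
\[d=\tfrac12\Big(n^2-n+2-\sum n_i^2-\sum m_j^2\Big).\]
Then $d\geq0$. The representation $\pi_1\otimes\pi_2$ is $\mathcal T_n(\omega)$ if $d=0$, and a countably infinite multiple of $\mathcal T_n(\omega)$ if $d>0$.
\end{theorem}

\begin{proof}
We begin with an inequality. Its second part is the combinatorial content of the temperedness criterion of \cite{bik}.

\begin{lemma}\label{comb}
Let $(n_i)$ and $(m_j)$ be partitions of $n$ with largest parts $a$ and $b$. Let $0<k<n$. Let $0\leq k_i\leq n_i$ and $0\leq l_j\leq m_j$ be integers with $\sum k_i=\sum l_j=k$, and put
\[\Sigma=\sum k_i(n_i-k_i)+\sum l_j(m_j-l_j).\]

$i)$ If $a+b\leq n$, then $\Sigma<k(n-k)$, unless both partitions are $(\frac n2,\frac n2)$.

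$ii)$ If $a+b\leq n+1$, then $\Sigma\leq k(n-k)$.
\end{lemma}

\begin{proof}
Put $x_i=k_i/n_i$. By concavity,
\[\sum k_i(n_i-k_i)\leq a\sum n_ix_i(1-x_i)\leq\frac an\,k(n-k).\]
Equality throughout requires $x_i=k/n$ and $n_i=a$ for all $i$. So $\Sigma\leq k(n-k)$ when $a+b\leq n$. Equality forces $a+b=n$, with $a$ and $b$ dividing $n$, that is $a=b=n/2$ with all parts equal. This proves $i)$.

It remains to treat $a+b=n+1$, with $a\geq b$. The case $b=1$ is clear, so let $b\geq2$. Merging two parts does not decrease $\Sigma$, so we may assume that the first partition is $(a,b-1)$. Put $u=k_2$, $v=b-1-u$ and $l_j'=m_j-l_j$. The inequality becomes $\sum_jw_j\geq2uv$, where
\[w_j=l_jv+l_j'u-l_jl_j'=uv-(l_j-u)(l_j'-v).\]
As $l_j+l_j'\leq u+v+1$, we cannot have both $l_j>u$ and $l_j'>v$. Hence $w_j\geq uv$, unless $l_j<u$ and $l_j'<v$. In that case $w_j\geq\max(l_jv,l_j'u)\geq uv\,m_j/(u+v)$. So always $w_j\geq uv\min(1,m_j/(b-1))$. One part $m_j$ equals $b$, and the others have sum $a-1\geq b-1$. Therefore $\sum w_j\geq2uv$.
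\end{proof}

For $\pi$ as in \eqref{dps}, let $\mathbf e(\pi)\in\mathbb R^n$ be the decreasing list of the numbers $e(\chi_i)+\frac{n_i-1}2-l$, for $0\leq l<n_i$. Let $\varphi_\pi$ be the spherical function with this real parameter, and let $\Xi$ be the spherical function with parameter $0$. Bounding sections by multiples of the $K$-invariant positive ones gives
\begin{equation}\label{major}
\big\langle\,|\pi(g)f|,|f'|\,\big\rangle\leq\varphi_\pi(g)\,\sup_K|f|\,\sup_K|f'| .
\end{equation}

\begin{lemma}\label{conv}
The function $w=\varphi_{\pi_1}\varphi_{\pi_2}$ satisfies $\int_{G/Z}w\,\Xi\,dg<\infty$.
\end{lemma}

\begin{proof}
Let $\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$. For a diagonal matrix $g$ in the positive chamber, put $H=(\log\nu(g_{ii}))_i$. Up to polynomial factors, $\varphi_\pi(g)$ is bounded by $e^{\langle\mathbf e(\pi)-\rho,H\rangle}$ and $\Xi(g)$ by $e^{-\langle\rho,H\rangle}$. The density of Haar measure is at most a constant times $e^{2\langle\rho,H\rangle}$ (see \cite{k}, Chapter VII). So it suffices to show, for $0<k<n$, that the sum of the first $k$ coordinates of $\mathbf e(\pi_1)+\mathbf e(\pi_2)$ is less than $\frac12k(n-k)$.

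This sum is a convex function of the Stein parameters, which range over a cube $[0,\frac12)^N$. At the origin it equals $\frac12\max\Sigma$, and part $i)$ of Lemma \ref{comb} applies. A Stein pair of sizes $(c,c)$ with parameter $\frac12$ gives the same numbers as two unitary blocks of sizes $(c+1,c-1)$. Hence, at any vertex of the closed cube, the sum equals $\frac12\max\Sigma$ for two modified partitions. Each largest part has grown by at most $1$, and only if it was at most $n/2$ and belonged to a Stein pair. If $a+b=n$, they cannot both grow, because $p+q\geq5$. So part $ii)$ applies at every vertex. Each point of $[0,\frac12)^N$ is a convex combination of vertices in which the origin has positive weight, and the strict inequality follows.
\end{proof}

We now express the multiplicities through integrals of matrix coefficients, as is done for strongly tempered spherical varieties in \cite{sv}, \S6.2. Since $G=Z\cdot G^1$ with $G^1=SL(n,\C)$, it is enough to decompose $\Pi=\pi_1\otimes\pi_2$ under $G^1$.

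Let $(v_j)$ be a sequence spanning the $K\times K$-finite vectors, and put $\gamma_{ij}(g)=(\Pi(g)v_j,v_i)$. For $f\in\mathcal C_c(G^1)$ let $S_jf=\Pi(f)v_j$. Then $S_i^*S_j=\int\gamma_{ij}(g)\mathcal R(g)dg$, where $\mathcal R$ is the right regular representation. By \eqref{major}, $|\gamma_{ij}|$ is bounded by a multiple of $w$. Herz's principle states that a function dominated by a bi-$K$-invariant function $w'$ acts with norm at most $\int w'\,\Xi$, in $L^2(G^1)$ and in every unitary principal series. So each $S_j$ is bounded on $L^2(G^1)$.

After rescaling the $v_j$, we obtain a bounded intertwining operator $S=(S_j)$ from $L^2(G^1)\otimes\ell^2$ to $\Pi$, with dense range. By polar decomposition, $\Pi$ is equivalent to the closure of the range of $S^*S$. In the Plancherel decomposition $L^2(G^1)=\int^\oplus\tau\otimes\overline\tau\,d\tau$, the operator $S_i^*S_j$ acts by $1\otimes\overline\tau(\gamma_{ij})$; this follows from the compactly supported case by truncation and Herz's principle. Therefore $\Pi\simeq\int^\oplus\mathfrak m(\tau)\,\tau\,d\tau$, where $\mathfrak m(\tau)$ is the rank of the Hermitian form
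\[\int_{G^1}\big((\pi_1\otimes\pi_2\otimes\overline\tau)(g)F,F'\big)\,dg\]
on the $K^3$-finite vectors.

This form vanishes unless $\tau$ and $\omega$ agree on $Z\cap G^1$. If they agree, extend $\tau$ to $G$ with central character $\omega$. The inner product of an irreducible unitary $\pi$ identifies its $K$-finite vectors antilinearly with those of $\pi^\vee$. So $\mathfrak m(\tau)$ is also the rank of the bilinear form
\[\mathcal B(F,F')=\int_{G/Z}\int_{\mathcal X}(gF)\,F'\,dg,\qquad\mathcal X=G/P_1\times G/P_2\times G/B .\]
Here $F$ is a section of the line bundle $\mathcal L$ that defines $\pi_1\otimes\pi_2\otimes\overline\tau$, and $F'$ is a section of the bundle that defines the dual. The Stein inner products no longer appear. By \eqref{major} and Lemma \ref{conv}, the double integral converges absolutely and is continuous for the supremum norms. Its rank is thus the same on smooth sections as on $K^3$-finite ones.

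Absolute convergence for nowhere vanishing $|F|$ and $|F'|$ shows that $\int_{G/Z}|gF|(x)\,dg<\infty$ for almost every $x\in\mathcal X$. Along the stabilizer of $x$ the integrand is multiplied by a positive character. So the stabilizer in $G/Z$ is compact. But the stabilizer in $G$ is the group of units of a subalgebra of $M_n(\C)$, hence a connected algebraic group. It is therefore equal to $Z$.

By Rosenlicht's theorem, a nonempty invariant Zariski open subset $\mathcal X^0$ of $\mathcal X$ is then a principal $G/Z$-bundle over a complex manifold $\mathcal M$. We have $\dim\mathcal M=\dim\mathcal X-(n^2-1)=d$, so $d\geq0$. The orbital integral $TF=\int_{G/Z}gF\,dg$ is an almost everywhere defined section of a line bundle on $\mathcal M$. By Fubini's theorem,
\[\mathcal B(F,F')=\int_{\mathcal M}TF\cdot TF' .\]
Taking $F$ with compact support in $\mathcal X^0$, we obtain as $TF$ every compactly supported smooth section on $\mathcal M$, and likewise for $F'$. Hence the rank is $1$ if $\mathcal M$ is a point and is infinite otherwise.
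\end{proof}

\noindent{\bf Remark.} For a reduced pair with $p+q\geq5$, the condition $d=0$ holds exactly when the two partitions are, up to order,
\begin{equation}\label{list}
\begin{array}{ll}
(n-1,1),\ (1,\dots,1);\qquad&(b,b),\ (b,b-1,1);\\[2pt]
(b+1,b),\ (b,b,1);&(4,2),\ (2,2,2).
\end{array}
\end{equation}
This is Simpson's list of rigid triples of conjugacy classes with one regular class \cite{si}, and it also appears in \cite{mwz}. To check it, let $a\geq b$ be the largest parts, $a$ being a part of $(n_i)$. Put $D=\sum n_i(a-n_i)+\sum m_j(b-m_j)$. Then $d=0$ means that $a+b=n$ and $D=n-2$. If $a>b$, the first sum is at least $b(a-b)$, with equality only for $(a,b)$. This forces $b=1$ or $a-b\leq2$. Each part $m_j<b$ contributes at least $b-1$ to $D$. The four cases $b=1$, $a=b$, $a=b+1$, $a=b+2$ now give the four entries of \eqref{list}.

\section{Pairs with two blocks and a covariant differential operator}

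A reduced pair with $p=q=2$ has the form
\[\pi_1=\chi_1[m]\times\chi_2[m],\qquad\pi_2=\psi_1[m]\times\psi_2[m],\qquad n=2m .\]
We order the blocks so that $s=e(\chi_1)$ and $t=e(\psi_1)$ lie in $[0,\frac12)$. Put $\omega=\chi_1\chi_2\psi_1\psi_2$. We shall compare $\pi_1\otimes\pi_2$ with the representation $\varpi=\varpi_1\otimes\varpi_2$ of $G_2$, where $\varpi_1=\chi_1\times\chi_2$ and $\varpi_2=\psi_1\times\psi_2$. In this section $c$ denotes nonzero constants which may change from line to line.

Let $e_1,e_1',\dots,e_m,e_m'$ be a basis of $\C^{2m}$. Let $E$ be spanned by the $e_i$ and $E'$ by the $e_i'$. We induce $\pi_1$ from $\Stab(E)$ and $\pi_2$ from $\Stab(E')$. The corresponding big cells are parametrized by $u(x)$, $x\in\Hom(E,E')$, and by $u'(y)$, $y\in\Hom(E',E)$. We regard $x$ and $y$ as $m\times m$ matrices. Let $Q=MN$ be the stabilizer of the flag whose $i$-th space is spanned by the $e_j,e_j'$ with $j\leq i$, so that $M=(G_2)^m$. Let $\mathfrak u$ be the space of strictly upper triangular matrices, and define
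\[R_1f(g)=\int_{\mathfrak u}f(g\,u(x))\,dx,\qquad R_2f(g)=\int_{\mathfrak u}f(g\,u'(y))\,dy .\]

These are standard intertwining integrals. Indeed, $\pi_1$ is contained in the principal series for the order $e_1,\dots,e_m,e_1',\dots,e_m'$, with the character $\chi_1\nu^{i-(m+1)/2}$ at $e_i$ and $\chi_2\nu^{i-(m+1)/2}$ at $e_i'$. The integral $R_1$ passes to the order $e_1,e_1',e_2,e_2',\dots$. It exchanges $e_j$ and $e_i'$ for $i<j$, and converges absolutely because $j-i+2s>0$. As $\delta_Q^{-1/4}$ equals $\nu^{i-(m+1)/2}$ on the $i$-th factor of $M$, we get intertwining operators
\[R_k:\pi_k\longrightarrow\Ind_Q^G\big(\varpi_k^{\boxtimes m}\otimes\delta_Q^{-1/4}\big),\qquad k=1,2 .\]
The two twists together compensate one of the two normalizing factors $\delta_Q^{1/2}$. So the pointwise product $R(f_1\otimes f_2)=R_1f_1\otimes R_2f_2$ is an intertwining operator
\[R:\mathcal D\longrightarrow\Ind_Q^G\big(\varpi^{\boxtimes m}\big),\]
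where $\mathcal D$ is the algebraic tensor product of the spaces of smooth vectors. Since also $j-i-2s>0$ and $j-i-2t>0$, the inverse characters give in the same way operators $R_1',R_2'$ and $R'$, the last one on a space $\mathcal D'$.

Let $C$ be the Casimir element of the complex Lie algebra $\mathfrak{sl}_2(\C)$. We let it act through the holomorphic part of a representation of $G_2$, and write $\overline C$ for its action through the antiholomorphic part. In a unitary representation, $C$ and $\overline C$ commute and are adjoint to each other on smooth vectors. Let $C_i$ be $C$ acting on the $i$-th factor of $\varpi^{\boxtimes m}$. With $\mathcal V(z_1,\dots,z_m)=\prod_{i<j}(z_j-z_i)$, put
\[\Delta=\mathcal V(C_1,\dots,C_m),\qquad\overline\Delta=\mathcal V(\overline C_1,\dots,\overline C_m).\]
These operators commute with $M$. Acting fibrewise, they are $G$-covariant differential operators on $\Ind_Q^G(\varpi^{\boxtimes m})$.

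\begin{proposition}\label{inversion}
For $F\in\mathcal D$ and $F'\in\mathcal D'$,
\[\langle F,F'\rangle=c\,\langle\Delta\overline\Delta RF,R'F'\rangle .\]
\end{proposition}

\begin{proof}
Let $H=GL(E)\times GL(E')$, let $K_H=U(m)\times U(m)$, and let $T$ be the diagonal torus. There is a character $\kappa$ of $H$ such that $F(gh,gh)=\kappa(h)^{-1}F(g,g)$ and $F'(gh,gh)=\kappa(h)F'(g,g)$. The left side of the formula is the integral of $FF'$ over the open orbit $G/H$. The right side is an integral over the compact manifold $G\times_Q(\mathbb P^1\times\mathbb P^1)^m$, whose open orbit is $G/TN$. We view $\Phi=\Delta\overline\Delta RF$ as a scalar function on $G$ by evaluating at the base point of this orbit.

The group $N$ preserves the affine space of pairs $(u(x)E,u'(y)E')$ with $x,y\in\mathfrak u$, and its Lebesgue measure. The orbit of $(E,E')$ is closed, since $N$ is unipotent, and has the full dimension $m(m-1)$. So the action is transitive, and $R'F'(g)=\int_{N/N\cap H}F'(gv,gv)\,dv$. Now $T(N\cap H)$ is a Borel subgroup of $H$. Hence
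\[\langle\Phi,R'F'\rangle=c\int_{G/H}F'(g,g)\Big(\int_{K_H}\kappa(k)\Phi(gk)\,dk\Big)dg .\]
Fubini's theorem applies because the integrals defining $R'$ converge absolutely and locally uniformly. By equivariance, it remains to prove
\begin{equation}\label{point}
\int_{K_H}\kappa(k)\Phi(k)\,dk=c\,F(1,1).
\end{equation}

Use on $\mathbb P^1\times\mathbb P^1$ the coordinates $(z,z')$ of the lines $\C(e+ze')$ and $\C(e'+z'e)$. The operator $C^j$ has order at most $2j$, has polynomial coefficients, and involves only $\partial=\partial/\partial z$ and $\partial'=\partial/\partial z'$. It commutes with the torus, which scales $z$ and $z'$ inversely. Its value at the origin is therefore a polynomial in $\partial\partial'$. This polynomial has degree exactly $j$, because the principal part of $C$ at the origin is a nonzero multiple of $\partial\partial'$. Column operations in $\Delta=\det(C_i^{j-1})$ now show that, at the origin,
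\[\Delta\overline\Delta=c\,\mathcal V(\partial_i\partial_i')\,\mathcal V(\overline\partial_i\overline\partial{}_i').\]
Write $F(x,y)=F(u(x),u'(y))$, and let $z,z'$ be diagonal matrices. The left side of \eqref{point} is then
\begin{equation}\label{flat}
c\int_{K_H}\Big[\mathcal V(\partial_i\partial_i')\mathcal V(\overline\partial_i\overline\partial{}_i')\iint_{\mathfrak u\times\mathfrak u}F\big(k\cdot(z+x,z'+y)\big)\,dx\,dy\Big]_{z=z'=0}dk,
\end{equation}
where $(k_1,k_2)\cdot(x,y)=(k_2xk_1^{-1},k_1yk_2^{-1})$.

Suppose that $F(x,y)$ has compact support. Let $\mathfrak b$ be the space of upper triangular matrices, which is the orthogonal of $\mathfrak u$ for the trace form. By Fourier transformation, \eqref{flat} equals
\[c\int_{K_H}\iint_{\mathfrak b\times\mathfrak b}\widehat F(k_1\xi k_2^{-1},k_2\eta k_1^{-1})\,\big|\mathcal V(\xi_{11}\eta_{11},\dots,\xi_{mm}\eta_{mm})\big|^2\,d\xi\,d\eta\,dk .\]
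The factor $|\mathcal V|^2$ is exactly the Jacobian of the generalized Schur decomposition of a pair of complex matrices (\cite{o}, or \cite{i}, Proposition A.23). So this expression is $c\iint\widehat F=c\,F(0,0)$.

For a general $F=f_1\otimes f_2$, multiply $F(x,y)$ by $\vartheta(\varepsilon x)\vartheta(\varepsilon y)$, where $\vartheta$ is a radial cut-off function equal to $1$ near $0$. The derivatives of $f_1(x)$ and $f_2(y)$ are again smooth vectors, since translations belong to $G$. Their $K_H$-translates are thus bounded by multiples of the positive $K$-invariant sections, which are integrable over $\mathfrak u$. Letting $\varepsilon\to0$ in \eqref{flat}, dominated convergence gives \eqref{point}.
\end{proof}

\begin{proposition}\label{isometry}
A positive multiple $J$ of $\Delta R$ extends to an isometric embedding of $\pi_1\otimes\pi_2$ into the unitary representation $\Ind_Q^G(\varpi^{\boxtimes m})$.
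\end{proposition}

\begin{proof}
Define an antilinear map $A_k:\pi_k\to\pi_k^\vee$ by $(f,f')=\langle f,A_kf'\rangle$. Define $a_k:\varpi_k\to\varpi_k^\vee$ in the same way. We claim that $R_k'A_k=c\,a_k^{\boxtimes m}R_k$. If the characters are unitary, this is clear, as $A_k$ and $a_k$ are complex conjugation. For a Stein pair we may twist so that the characters are real powers of $\nu$. Both sides then intertwine, and both send the $K$-fixed vector of $\pi_k$ to a nonzero $K$-fixed vector. Such a vector is unique up to a scalar in the target, and $\pi_k$ is irreducible, so the claim follows. Proposition \ref{inversion} now gives
\[\Vert F\Vert^2=c\,(\Delta\overline\Delta RF,RF)=c\,\Vert\Delta RF\Vert^2 .\qedhere\]
\end{proof}

To determine the image of $J$ we need a uniqueness result.

\begin{proposition}\label{unique}
Let $\lambda_1,\dots,\lambda_{2m}$ be characters with $\lambda_l\lambda_{2m+1-l}=\omega^{-1}$ and $0\leq e(\lambda_1)<\frac12$. Let $\Gamma$ be the countable group generated by $\chi_1,\chi_2,\psi_1,\psi_2,\lambda_1$ and the characters $z,\overline z,|z|$. Assume that $\lambda_2,\dots,\lambda_m$ are multiplicatively independent modulo $\Gamma$. Then the space of continuous invariant trilinear forms on $\pi_1$, $\pi_2$ and $\lambda_1\times\dots\times\lambda_{2m}$ has dimension at most $1$.
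\end{proposition}

\begin{proof}
Such a form is an invariant functional on the sections of a line bundle $\mathcal L$ over the manifold $\mathcal X$ of triples $x=(E_1,E_2,\Lambda)$. Here $E_1,E_2$ are $m$-planes and $\Lambda$ is a complete flag. A triple is a representation of a quiver of type $D_{2m+2}$. By Gabriel's theorem there are finitely many orbits, and $\C^{2m}$ is a direct sum of indecomposable triples $W$ of dimension $1$ or $2$ (see \cite{mwz}). The jumps of the flag in $W$ form a set $I(W)$ with $\dim W$ elements, and these sets partition $\{1,\dots,2m\}$. If $\dim W=2$, the triple consists of three distinct lines in $W$.

By Bruhat's theorem \cite{br}, the dimension we want is at most
\[\sum_{\mathcal O}\sum_{j\geq0}\dim\Hom_{G_x}\big(\mathcal L_x\otimes|\det T_x\mathcal O|\otimes S^j\mathcal N_x^*,\,\C\big).\]
Here $x$ is a point of the orbit $\mathcal O$, and $\mathcal N_x^*$ is the complexification of the real conormal space. Suppose that $\mathcal O$ contributes. The scalars on a summand $W$ fix $x$, so $\prod_{l\in I(W)}\lambda_l\in\Gamma$. By independence, the pairs $\{l,2m+1-l\}$ with $2\leq l\leq m$ are among the sets $I(W)$.

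We show that the line $\Lambda_1$ is not a summand. Otherwise write $\C^{2m}=\Lambda_1\oplus V'$, and let $z\in\C^\times$ act on $\Lambda_1$ as a scalar and trivially on $V'$. Put $\varepsilon_k=1$ if $\Lambda_1\subset E_k$, and $\varepsilon_k=-1$ if $E_k\subset V'$. Let $\ell$ be the dimension of the sum of those $E_k$ that lie in $V'$. On $T_x\mathcal O$, the weight $z^{-1}$ has multiplicity $2m-1$ and the weight $z$ has multiplicity $\ell$. So the character of $z$ on $\mathcal L_x\otimes|\det T_x\mathcal O|$ has exponent
\[\gamma=e(\lambda_1)+\tfrac{2m-1}2+\varepsilon_1\big(s+\tfrac m2\big)+\varepsilon_2\big(t+\tfrac m2\big)+\ell-(2m-1).\]
If at most one $\varepsilon_k$ is $-1$, then $\gamma=e(\lambda_1)+\varepsilon_1s+\varepsilon_2t+\frac12>0$. In this case the weight $z$ has the same multiplicity $\ell$ in $T_x\mathcal X$, so all exponents on $\mathcal N_x^*$ are $\geq0$. If $\varepsilon_1=\varepsilon_2=-1$, then $\ell\leq2m-1$ and $\gamma\leq e(\lambda_1)-s-t-\frac12<0$. In this case the weight $z^{-1}$ has multiplicity $2m-1$ in $T_x\mathcal X$, so all exponents on $\mathcal N_x^*$ are $\leq0$. In neither case can $\mathcal O$ contribute.

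Hence $x$ is the sum of $m$ indecomposable planes $W_l$ with $I(W_l)=\{l,2m+1-l\}$, and this determines $\mathcal O$. Let $l<l'\leq m$. A morphism $W_l\to W_{l'}$ kills the line of the flag, so its image lies in $E_1\cap E_2=0$. A morphism $W_{l'}\to W_l$ has its image in the line of the flag, so it kills the lines of $E_1$ and $E_2$ and is zero. The stabilizer of $x$ thus has dimension $m$, and $\dim\mathcal O=4m^2-m=\dim\mathcal X$. So $\mathcal O$ is open and contributes at most $1$.
\end{proof}

\begin{theorem}\label{two}
If $s+t\leq\frac12$, then $\pi_1\otimes\pi_2\simeq\mathcal S_m(\omega)$. If $s+t>\frac12$, then, with $\sigma_*$ as in \eqref{sigmastar},
\[\pi_1\otimes\pi_2\simeq\mathcal S_m(\omega)\oplus\big(\sigma_*\times\mathcal S_{m-1}(\omega)\big).\]
\end{theorem}

\begin{proof}
By Proposition \ref{naimark}, $\varpi=\int_\Omega^\oplus\sigma\,d\sigma$ is multiplicity free, and the only possible atom of the measure is $\sigma_*$. Hence
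\[\Ind_Q^G(\varpi^{\boxtimes m})=\int_{\Omega^m}^\oplus\pi_{\boldsymbol\sigma}\,d\boldsymbol\sigma,\qquad\pi_{\boldsymbol\sigma}=\sigma_1\times\dots\times\sigma_m .\]
The operator $\Delta$ acts on $\pi_{\boldsymbol\sigma}$ by the scalar $\mathcal V(C(\sigma_1),\dots,C(\sigma_m))$. Each value of $C$ is taken at only finitely many points of $\Omega$. Let $\Omega^*$ be the set of $\boldsymbol\sigma$ with at most one coordinate equal to $\sigma_*$. The scalar vanishes outside $\Omega^*$ and is nonzero almost everywhere on $\Omega^*$.

By Proposition \ref{vogan}, the $\pi_{\boldsymbol\sigma}$ are irreducible, and two of them are equivalent exactly when their parameters differ by a permutation. So the image of $J$ has the form
\[\int^\oplus_{\Omega^*/\mathfrak S_m}\pi_{\boldsymbol\sigma}\otimes\mathcal H_{\boldsymbol\sigma}\,d\boldsymbol\sigma,\qquad\mathcal H_{\boldsymbol\sigma}\subset\C^{m!}.\]
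The theorem says that $\dim\mathcal H_{\boldsymbol\sigma}=1$ almost everywhere.

The smooth sections over the product of the two Grassmannians form a nuclear space. By the Gelfand--Kostyuchenko method (\cite{be}, \S1), $J$ is given on this space by continuous intertwining operators into the $\pi_{\boldsymbol\sigma}\otimes\mathcal H_{\boldsymbol\sigma}$, with dense images for almost all $\boldsymbol\sigma$. Thus $\dim\mathcal H_{\boldsymbol\sigma}$ is at most the dimension of the space of invariant trilinear forms on $\pi_1$, $\pi_2$ and $\pi_{\boldsymbol\sigma}^\vee$. Write $\pi_{\boldsymbol\sigma}^\vee=\lambda_1\times\dots\times\lambda_{2m}$ with $\lambda_l\lambda_{2m+1-l}=\omega^{-1}$. If $\sigma_*$ occurs, put its dual in the positions $1$ and $2m$, with $e(\lambda_1)>0$. Proposition \ref{unique} applies for almost all $\boldsymbol\sigma$, and gives $\dim\mathcal H_{\boldsymbol\sigma}\leq1$.

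Finally, let $\mathcal P$ be the spectral projection of $\varpi^{\boxtimes m}$ for the set of $\boldsymbol\sigma\in\Omega^*$ with $\mathcal H_{\boldsymbol\sigma}=0$. For $F\in\mathcal D$, the continuous function $g\mapsto\mathcal P\Delta RF(g)$ vanishes. As $\Delta$ is nonzero almost everywhere on $\Omega^*$, we get $\mathcal PRF(1)=0$. The vectors $R_kf(1)$ form a nonzero $M$-invariant subspace of the irreducible representation $\varpi_k^{\boxtimes m}$, and this subspace is therefore dense. So the vectors $RF(1)$ are dense in $\varpi^{\boxtimes m}$, and $\mathcal P=0$.
\end{proof}

\noindent{\bf Remark.} The projection of $\varpi$ onto $\sigma_*$ is restriction to the diagonal of $\mathbb P^1\times\mathbb P^1$, which is the singular form of \cite{c} with $k=0$. The second family in Theorem \ref{two} is obtained by applying this form in one of the $m$ factors. The resulting trilinear forms are singular, being supported on $E_1\cap E_2\neq0$. The operator $\Delta$ prevents the singular form from being used in two factors at once.

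\section{The decomposition of a tensor product}

Tensoring with a character is trivial, so the following statement covers all tensor products of two irreducible unitary representations.

\begin{theorem}\label{main}
Let $\pi_1,\pi_2$ be irreducible unitary representations of $GL(n,\C)$, written as in \eqref{pair} with $p,q\geq2$. Define $c_{ij},r,n_i',m_j'$ by \eqref{cij}, and let $\pi_0$ be the product of the $(\chi_i\psi_j)[c_{ij}]$ with $c_{ij}>0$.
\medskip

$i)$ Suppose $p+q\geq5$, and put $\omega=\prod\chi_i^{n_i'}\prod\psi_j^{m_j'}$. Then
\[\pi_1\otimes\pi_2\simeq\mathfrak m\cdot\big(\pi_0\times\mathcal T_r(\omega)\big).\]
The multiplicity $\mathfrak m$ is $1$ if $\sum n_i'^{\,2}+\sum m_j'^{\,2}=r^2-r+2$, that is, if the partitions $(n_i')$ and $(m_j')$ of $r$ appear in \eqref{list}. Otherwise $\mathfrak m=\infty$.
\medskip

$ii)$ Suppose $p=q=2$, and put $m=\min(n_1,n_2,m_1,m_2)$ and $\omega=\chi_1\chi_2\psi_1\psi_2$. Except in case $iii)$,
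\[\pi_1\otimes\pi_2\simeq\pi_0\times\mathcal S_m(\omega).\]

$iii)$ Suppose $\pi_1=\sigma(\chi,s,m)$ and $\pi_2=\sigma(\psi,t,m)$, with $s+t>\frac12$. Then, with $\omega=(\chi\psi)^2$,
\[\pi_1\otimes\pi_2\simeq\mathcal S_m(\omega)\oplus\Big(\sigma\big(\chi\psi,s+t-\tfrac12,1\big)\times\mathcal S_{m-1}(\omega)\Big).\]
In all three cases, the representations under the integral signs are irreducible and pairwise inequivalent.
\end{theorem}

\begin{proof}
By Proposition \ref{reduction}, $\pi_1\otimes\pi_2\simeq\pi_0\times(\pi_1'\otimes\pi_2')$, where the reduced pair still has $p$ and $q$ blocks. If $p+q\geq5$, apply Theorem \ref{generic}. If $p=q=2$, formula \eqref{cij} shows that all four reduced sizes equal $m$, and Theorem \ref{two} applies. The inequality $s+t>\frac12$ requires both $\pi_1$ and $\pi_2$ to be Stein representations, and then the pair is already reduced. Induction commutes with direct integrals, and the last assertion follows from Proposition \ref{vogan}.
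\end{proof}

Every irreducible unitary representation of $SL(n,\C)$ extends to $GL(n,\C)$, so the theorem also gives all tensor products for $SL(n,\C)$. It shows that a tensor product of two infinite-dimensional irreducible unitary representations has no irreducible subrepresentation when $n\geq3$. Naimark's discrete component is thus the only one. It also shows that such a tensor product is multiplicity free as soon as one of its multiplicities is finite on a set of positive spectral measure.

As an illustration, take $n=5$, $\pi_1=\chi_1[4]\times\chi_2[1]$ and $\pi_2=\sigma(\psi,t,2)\times\psi_3[1]$. Each member of the Stein pair contributes $c_{1j}=1$. The reduced partitions are $(2,1)$ and $(1,1,1)$, which appear in \eqref{list}. Hence
\[\pi_1\otimes\pi_2\simeq\int^\oplus_{\mu_1\mu_2\mu_3=\chi_1^2\chi_2\psi^2\psi_3}\sigma(\chi_1\psi,t,1)\times\mu_1\times\mu_2\times\mu_3\ d\mu,\]
with multiplicity one.

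\begin{thebibliography}{99}\itemsep=-.2pc

\bibitem{bc} Beckmann R. and Clerc J-L., {\it Singular invariant trilinear forms and covariant (bi-)differential operators under the conformal group}, J. Funct. Anal. {\bf 262} (2012), 4341--4376

\bibitem{bik} Benoist Y., Inoue Y. and Kobayashi T., {\it Temperedness criterion of the tensor product of parabolic induction for $GL_n$}, arXiv:2108.12125

\bibitem{be} Bernstein J., {\it On the support of Plancherel measure}, J. Geom. Phys. {\bf 5} (1988), 663--710

\bibitem{br} Bruhat F., {\it Sur les repr\'esentations induites des groupes de Lie}, Bull. Soc. Math. France {\bf 84} (1956), 97--205

\bibitem{c} Clerc J-L., {\it Singular conformally invariant trilinear forms and covariant differential operators on the sphere}, arXiv preprint (2011)

\bibitem{co} Clerc J-L. and \O rsted B., {\it Conformally invariant trilinear forms on the sphere}, Ann. Inst. Fourier {\bf 61} (2011), 1807--1838

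\bibitem{i} Ipsen J.R., {\it Products of independent Gaussian random matrices}, arXiv:1510.06128

\bibitem{k} Knapp A.W., {\it Representation theory of semisimple groups}, Princeton University Press (1986)

\bibitem{m} Mackey G.W., {\it The theory of unitary group representations}, University of Chicago Press (1976)

\bibitem{mwz} Magyar P., Weyman J. and Zelevinsky A., {\it Multiple flag varieties of finite type}, Adv. Math. {\bf 141} (1999), 97--118

\bibitem{n} Naimark M.A., {\it Decomposition of a tensor product of irreducible representations of the proper Lorentz group into irreducible representations I, II, III}, Trudy Moskov. Mat. Ob\v s\v c. {\bf 8} (1959), 121--153; {\bf 9} (1960), 237--282; {\bf 10} (1961), 181--216

\bibitem{ne} Neretin Yu.A., {\it Stein--Sahi complementary series and their degenerations}, arXiv:0804.1990

\bibitem{o} Osborn J.C., {\it Universal results from an alternate random-matrix model for QCD with a baryon chemical potential}, Phys. Rev. Lett. {\bf 93} (2004), 222001

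\bibitem{sa} Sahi S., {\it A simple construction of Stein's complementary series representations}, Proc. Amer. Math. Soc. {\bf 108} (1990), 257--266

\bibitem{sv} Sakellaridis Y. and Venkatesh A., {\it Periods and harmonic analysis on spherical varieties}, Ast\'erisque {\bf 396} (2017)

\bibitem{si} Simpson C., {\it Products of matrices}, Canadian Math. Soc. Conference Proceedings {\bf 12} (1992), 157--185

\bibitem{st} Stein E.M., {\it Analysis in matrix spaces and some new representations of $SL(N,\C)$}, Ann. of Math. {\bf 86} (1967), 461--490

\bibitem{t} Tadi\'c M., {\it An external approach to unitary representations}, Bull. Amer. Math. Soc. {\bf 28} (1993), 215--252

\bibitem{ve} Venkatesh A., {\it The Burger--Sarnak method and operations on the unitary dual of $GL(n)$}, Represent. Theory {\bf 9} (2005), 268--286

\bibitem{vo} Vogan D.A., {\it The unitary dual of $GL(n)$ over an archimedean field}, Invent. Math. {\bf 83} (1986), 449--505

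\bibitem{w} Williams F.L., {\it Tensor products of principal series representations}, Lecture Notes in Mathematics {\bf 358}, Springer Verlag (1973)

\bibitem{z} Zhang G., {\it Tensor products of complementary series of rank one Lie groups}, arXiv:1402.2950

\end{thebibliography}
\end{document}
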